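\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\QQbar}{{\overline{\mathbb{Q}}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Odd Modular Degrees and Fixed Points]{Odd Modular Degrees and Fixed
Points of Atkin-Lehner Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yazdani's theorem on the levels $N$ of modular
Abelian varieties with odd congruence number, and we remove its hypothesis of
absolute simplicity. A comparison of degrees shows that such a variety is an
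elliptic curve unless $N$ is a prime power. A count of fixed points then shows
that $8$ does not divide the class number of discriminant $-4N$, and the
conditions on the primes dividing $N$ come from genus theory. The same count
shows that an elliptic curve with odd modular degree and a nontrivial rational
torsion point has rank $0$.
\end{abstract}
\maketitle

An elliptic curve $E/\QQ$ of conductor $N$ is covered by the modular curve
$X_0(N)$ (see \cite{BCDT}), and the least degree of such a covering is the
{\em modular degree} of $E$. A conjecture of Watkins \cite{Wat} bounds the rank
of $E(\QQ)$ by the $2$-adic valuation of this degree, so it is of interest to
know when the degree is odd. Calegari and Emerton \cite{CE} proved that in
this case the analytic rank is even and $N$ has at most two odd prime factors.

Yazdani \cite{Yaz} considered newform quotients $A$ of $J_0(N)$ of any
dimension, assuming that their congruence number is odd. His main result has
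two parts. If $A$ has neither complex multiplication nor an inner twist, then
$N$ is a prime, or $pq$ with $p\equiv\pm3 \pmod 8$ and $q\equiv3\pmod 4$, or
$2p$ with $p\equiv7\pmod{16}$, or $4p$ with $p\equiv5\pmod 8$, or $8p$ with
$p\equiv3\pmod4$. If $A$ is absolutely simple, then $N$ has at most two prime
factors, and it is square free or of the form $2^s$, $p^s$, $4p^s$ or $8p^s$.
These are theorem 2.15 and corollary 2.13 of \cite{Yaz}, in the numbering of
the arXiv version. His proof, the only earlier one we know, produces Eisenstein
congruences. It computes the orders of several families of cuspidal divisors
by means of eta quotients, and then the Hecke action on those divisors. For
the non-semistable levels it uses Ribet's theorems on endomorphism algebras
and potentially good reduction.

Here we prove both parts without any of these tools (theorem \ref{main}).
The proof rests on two observations. First, if some Atkin-Lehner involution
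acts on $A$ as $+1$, then $\dim A=1$. Second, if an Atkin-Lehner involution
acts as $-1$ on an elliptic curve of odd modular degree, then its fixed points
on $X_0(N)$ fall into four sets of odd size, which the Galois group permutes.
Since these are CM points, this bounds the $2$-part of a class number, and
Gauss's genus theory does the rest. The conclusion is also stronger than the
original one. Absolute simplicity is not needed, as Yazdani expected, and
higher dimensional examples can occur only at prime power level.

Several steps have earlier sources. The descent of the Atkin-Lehner
involutions to $A$, the resulting $2$-torsion point, and the congruence between
a newform and its quadratic twist are due to Calegari and Emerton \cite{CE},
and in higher dimension to Yazdani; see also Dummigan and Krishnamoorthy
\cite{DK}. Yazdani also used the existence of a fixed point to determine
signs. The local parity argument in lemma \ref{fibres} appears, for Shimura
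curves and with a different aim, in work of Geng \cite{Geng}. The class number
results of section \ref{sec:class} are classical.

The paper is arranged as follows. Section \ref{sec:prelim} collects standard
facts on congruence numbers, fixed points and quadratic forms. Section
\ref{sec:main} proves the main theorem. Section \ref{sec:ell}, on which the main
theorem does not depend, recovers the further results on elliptic curves for
which \cite{Yaz} uses the cusps.

\section{Preliminaries}
\label{sec:prelim}
Let $f$ be a newform of weight two on $\Gamma_0(N)$, with Fourier coefficients
$a_n$. Its existence forces $N\geq 11$. Put $X=X_0(N)$ and $J=J_0(N)$, and let
$\TT$ be the ring generated by all the Hecke operators $T_n$. The letters $p$
and $q$ denote distinct odd primes. The letter $Q$ denotes a divisor $Q>1$ of
$N$ that is coprime to $R=N/Q$. The Atkin-Lehner involution $w_Q$ of $X$ is
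defined over $\QQ$, and we write $\eps(Q)=\pm1$ for its eigenvalue on $f$. For
coprime $Q$ and $Q'$ we have $\eps(QQ')=\eps(Q)\eps(Q')$.

\subsection{Congruence Numbers}
\label{sec:cong}
Let $I_f\subset\TT$ be the annihilator of $f$, let $\phi:J\to A=J/I_fJ$ be the
optimal quotient, and put $B=\ker\phi$. Identifying $J$ with its dual, we get an
isogeny $\psi=\phi\phi^\vee:A^\vee\to A$. Define $\pi:X\to A$ by
$\pi(x)=\phi((x)-(\infty))$. When $A$ is an elliptic curve, $\psi$ is
multiplication by the modular degree $\deg\pi$.

Let $\TT_A=\TT/I_f$ and $\TT_B$ be the images of $\TT$ in $\End A$ and $\End B$.
The {\em congruence number} $r_A$ is the index of $\TT$ in
$\TT_A\oplus\TT_B$. Thus $\TT$ contains the element
\[ e=(r_A,0). \]
The following is a special case of a result of \cite{ARS}.

\begin{lemma}
\label{odd}
If $r_A$ is odd, then $\deg\psi$ is odd.
\end{lemma}
\begin{proof}
The map $\phi^\vee$ identifies $A^\vee$ with a $\TT$-stable Abelian subvariety
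of $J$, and $\ker\psi$ with the finite group $A^\vee\cap B$. The connected group
$(e-r_A)A^\vee$ lies in this intersection, so it is zero. Hence $e$ acts on
$\ker\psi$ both as $r_A$ and as $0$.
\end{proof}

\subsection{Fixed Points}
The facts in this subsection are well known (see \cite{Ogg}). The only
Atkin-Lehner involution that fixes a cusp is $w_4$, which fixes $1/2$
(proposition 3 of \cite{Ogg}).

\begin{lemma}
\label{exist}
For $Q\neq2,4$, the involution $w_Q$ has a fixed point if and only if $-Q$ is a
square modulo $R$. The involution $w_2$ has a fixed point if $-1$ or $-2$ is a
square modulo $R$.
\end{lemma}
\begin{proof}
The integer matrices
$\left(\begin{smallmatrix}Qa&b\\Nc&Qd\end{smallmatrix}\right)$ with $Qad-Rbc=1$
form the coset of $\Gamma_0(N)$ that induces $w_Q$. There is a non-cuspidal
fixed point exactly when one of them is elliptic, that is, when we can solve
\[ Qad\equiv1\pmod R,\qquad Q(a+d)^2<4. \]
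A solution with $a+d=0$ exists if and only if $-Q$ is a square modulo $R$.
Otherwise $a+d=\pm1$ and $Q\le3$. For $Q=2$ the congruence then reads
$(a-d)^2\equiv-1$. For $Q=3$ it implies $(3a-3d)^2\equiv-3$, which gives no new
case.
\end{proof}

Let $G(n)$ be the class group of primitive positive definite binary quadratic
forms of discriminant $-4n$, and put $h(n)=\#G(n)$. Thus $h(n)$ is the class
number of the order $\ZZ[\sqrt{-n}]$. We will use the irreducibility of the class
equation: the $j$-invariants of elliptic curves whose endomorphism ring is a
given order in an imaginary quadratic field $K$ form a single Galois orbit,
both over $\QQ$ and over $K$, and their number is the class number of the order
(see \cite{Cox}, theorem 11.1 and proposition 13.2).

\begin{lemma}
\label{orbits}
\begin{enumerate}
\item If $N\not\equiv3\pmod4$, the fixed points of $w_N$ form one orbit under
$\Gal(\QQbar/\QQ)$, of size $h(N)$. If $N\equiv3\pmod4$, they form two orbits,
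one of size $h(N)$ and one of size $h(N)$ or $h(N)/3$.
\item If $N=pq$ and $p\equiv1\pmod4$, then every Galois orbit of fixed points of
$w_p$ has size divisible by $2h(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q\geq5$, and suppose that $w_Q$ fixes $x=(C,D)$, where $C$ is an elliptic
curve and $D$ is a cyclic subgroup of order $N$. Then $C$ has an endomorphism
$\alpha$ with $\ker\alpha=\alpha(C[Q])=D[Q]$ and $\alpha(D[R])=D[R]$. Both
$\alpha$ and its dual kill $D[Q]$, so $Q$ divides the trace of $\alpha$. This
trace is at most $2\sqrt Q<Q$ in absolute value, so $\alpha^2=-Q$. As
$\ker\alpha$ is cyclic, no integer greater than $1$ divides $\alpha$ in $\End C$.
Hence $\End C$ is $\ZZ[\alpha]$ or, when $Q\equiv3\pmod4$, possibly
$\ZZ[(1+\alpha)/2]$.

For $Q=N$, each curve with one of these endomorphism rings gives exactly one
fixed point, namely $(C,\ker\sqrt{-N})$. The ratio of the class numbers of the
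two orders is $1$ or $3$ (corollary 7.28 of \cite{Cox}). This proves (1).

In (2) we have $\End C=\ZZ[\sqrt{-p}]$, where we identify an endomorphism with
its action on the tangent space. The endomorphism $\sqrt{-p}$ acts on $D[q]$ by a
scalar $\lambda\in(\ZZ/q\ZZ)^\times$. Since $\lambda\neq-\lambda$, an
automorphism of $\QQbar$ that fixes $x$ must fix $\sqrt{-p}$. So $\QQ(x)$
contains the field $\QQ(\sqrt{-p},j(C))$, which has degree $2h(p)$.
\end{proof}

\subsection{Class Numbers}
\label{sec:class}
Write $[a,b,c]$ for the class of the form $ax^2+bxy+cy^2$. Suppose that $n>1$ has
$r$ distinct odd prime factors. We need three results of Gauss (see \cite{Cox},
proposition 3.11, theorem 3.15 with its proof, and corollary 7.28).
\begin{itemize}
\item[(G1)] The $2$-rank of $G(n)$ is $r-1$ if $n\equiv3\pmod4$, is $r+1$ if
$8\mid n$, and is $r$ otherwise.
\item[(G2)] For each odd prime $p\mid n$ there is a character $\chi_p$ of $G(n)$
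such that $\chi_p(F)=\leg mp$ whenever $F$ represents $m$ and $p\nmid m$. If $n$
is square free, then $F$ is a square if and only if $\chi_p(F)=1$ for all these
$p$. (The genus character at $2$, when there is one, is the product of the
others.)
\item[(G3)] $h(4n)=2h(n)$.
\end{itemize}
The second part of the next lemma is due to Hasse \cite{Hasse}.

\begin{lemma}
\label{classno}
\begin{enumerate}
\item Let $n>2$ be square free with $n\not\equiv3\pmod4$. If its $r$ odd prime
factors are all $\pm1$ modulo $8$, then $2^{r+1}\mid h(n)$.
\item If $p\equiv15\pmod{16}$, then $8\mid h(2p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The class $[2,0,n/2]$ or $[2,2,(n+1)/2]$, according to the parity of $n$, has
order $2$. It represents $2$, so it is a square by (G2). Thus $G(n)$ has $2$-rank
$r$ and contains an element of order $4$.

(2) The ring $\ZZ[\sqrt2]$ is principal and has a unit of norm $-1$, so
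$p=u^2-2v^2$ with $u>0$. Here $u$ and $v$ are odd and coprime. From
$u^2\equiv p+2\equiv1\pmod{16}$ we get $u\equiv\pm1\pmod8$. The class
$F=[u,4v,2u]\in G(2p)$ has square $[u^2,4v,2]=[2,0,p]$, so it has order $4$. By
quadratic reciprocity
\[ \chi_p(F)=\leg up=\leg{-p}u=\leg2u=1. \]
Hence $F$ is the square of a class of order $8$.
\end{proof}

\section{Modular Abelian Varieties with Odd Congruence Number}
\label{sec:main}
In this section we assume that $\deg\psi$ is odd. By lemma \ref{odd} this holds
when the congruence number is odd. The congruence number itself is used only in
section \ref{sec:twist} and, through it, in theorem \ref{main}.

Since $\phi\circ(w_Q)_*=\eps(Q)\phi$, we have
\begin{equation}
\label{affine}
\pi(w_Qx)=\eps(Q)\pi(x)+c_Q,\qquad\text{where } c_Q=\pi(w_Q\infty)\in A(\QQ).
\end{equation}

\subsection{Reduction to Elliptic Curves}
We begin by bounding the dimension.

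\begin{thm}
\label{dimone}
If $\eps(Q)=1$ for some $Q$, then $A$ is an elliptic curve and $c_Q$ has order
$2$. Such a $Q$ exists whenever $N$ is not a prime power.
\end{thm}
\begin{proof}
Applying \eqref{affine} twice gives $2c_Q=0$. Let
$\beta:A\to A'=A/\langle c_Q\rangle$ be the quotient map, so that
$\deg\beta\le2$. Then $\beta\pi$ factors through the double cover
$u:X\to X/w_Q$. Therefore $\beta\phi=\gamma u_*$ for some homomorphism
$\gamma:\jac(X/w_Q)\to A'$, and
\[ \beta\psi\beta^\vee=\gamma u_*u^*\gamma^\vee=2\gamma\gamma^\vee. \]
Taking degrees, we find that $4^{\dim A}$ divides $(\deg\beta)^2\deg\psi$. As
$\deg\psi$ is odd, this forces $\dim A=1$ and $\deg\beta=2$. Finally, if $N=QQ'$
with coprime $Q,Q'>1$, then $\eps(Q)$, $\eps(Q')$ and $\eps(N)$ cannot all
be $-1$.
\end{proof}

\subsection{Square Factors of the Level}
\label{sec:twist}
With theorem \ref{dimone} available, the twisting argument of \cite{CE} needs no
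information about endomorphism algebras in higher dimension.

\begin{thm}
\label{twist}
Suppose that $r_A$ is odd and that $m^2\mid N$, where $m$ is $4$ or an odd prime.
Then $f$ has complex multiplication or a nontrivial inner twist, and $N$ is
$2^s$, $p^s$, $4p^s$ or $8p^s$ with $s\geq2$.
\end{thm}
\begin{proof}
Let $\chi$ be the quadratic character of conductor $m$. Since $m^2\mid N$, the
form $g$ with coefficients $\chi(n)a_n$ is a cuspform on $\Gamma_0(N)$
(proposition 3.64 of \cite{Shim}), and its Euler product shows that it is an
eigenform for $\TT$. Let $\lambda_f,\lambda_g:\TT\to\ZZ[a_1,a_2,\dots]$ be the
two systems of eigenvalues. They are congruent modulo $2$, because $a_n=0$
whenever $\chi(n)=0$. Hence $\lambda_g(e)\equiv\lambda_f(e)=r_A\pmod 2$, and so
$\lambda_g(e)\neq0$. As $eI_f=0$, it follows that $\lambda_g$ kills $I_f$. Thus
$g$ is a Galois conjugate of $f$, which is the first assertion.

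Suppose that $N$ is not a prime power. Then $A$ is an elliptic curve, so $g=f$,
and $A$ has complex multiplication by the quadratic field of $\chi$ (see
\cite{Rib}, \S4). This field determines $m$, so only one $m$ satisfies the
hypothesis. Also $j(A)$ is integral, so no prime divides $N$ exactly once.
Therefore $N$ has just one odd prime factor $p$, we have $p^2\mid N$, and the
$2$-part of $N$ is $4$ or $8$.
\end{proof}

\subsection{Counting Fixed Points}
\label{sec:count}
In this subsection $A$ is an elliptic curve, so that $\deg\pi$ is odd. Our aim is
the following result.

\begin{thm}
\label{count}
\begin{enumerate}
\item We have $\eps(Q)=-1$ if and only if $w_Q$ has a fixed point. In particular
$\eps(N)=-1$.
\item We have $8\nmid h(N)$. If $N\equiv3\pmod4$, then $4\nmid h(N)$.
\item If $N=pq$ with $p\equiv1\pmod4$ and $\eps(p)=-1$, then $4\nmid h(p)$.
\end{enumerate}
\end{thm}

When $\eps(Q)=-1$, equation \eqref{affine} shows that $\pi$ sends the fixed points
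of $w_Q$ into
\[ Z_Q=\{z\in A(\QQbar):2z=c_Q\}, \]
a Galois stable set with four elements.

\begin{lemma}
\label{fibres}
If $\eps(Q)=-1$, then above each $z\in Z_Q$ there is an odd number of fixed points
of $w_Q$.
\end{lemma}
\begin{proof}
The divisor $\pi^*(z)$ has odd degree and is invariant under $w_Q$. Its non-fixed
points come in pairs of equal multiplicity. At a fixed point, choose a local
coordinate in which $w_Q$ is $t\mapsto-t$. By \eqref{affine}, $\pi-z$ is an odd
function of $t$, so the multiplicity of this point is odd.
\end{proof}

\begin{proof}[Proof of theorem \ref{count}]
If $\eps(Q)=-1$, the lemma provides fixed points. If $\eps(Q)=1$, then $c_Q\neq0$
by theorem \ref{dimone}, and \eqref{affine} shows that there are none. Since
$w_N$ has fixed points, (1) follows.

Let $\eps(Q)=-1$, and let $O$ be a Galois orbit of fixed points of $w_Q$. Then
$\pi(O)$ is a Galois orbit in $Z_Q$, and the fibres of $O\to\pi(O)$ have a common
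size $k_O$. Thus
\[ \#O=k_O\cdot\#\pi(O),\qquad \#\pi(O)\leq4. \]
By the lemma some $k_O$ is odd, and for that orbit $8\nmid\#O$. By lemma
\ref{orbits}, this gives (3) and the first assertion of (2).

Now let $N\equiv3\pmod4$, and let $O$ and $O'$ be the two orbits for $w_N$. Their
sizes have the same $2$-adic valuation as $h(N)$. If $\pi(O)=\pi(O')$, then
$k_O+k_{O'}$ is even, contrary to the lemma. So the two images are disjoint, and
$k_O$ and $k_{O'}$ are both odd. One of the images has at most two points, whence
$4\nmid h(N)$.
\end{proof}

\subsection{Congruence Classes of Primes}
\label{sec:primes}
The levels not covered by theorem \ref{twist} are the $N=2^aM$ with $a\le3$ and
$M$ odd and square free. Suppose that such an $N$ is not prime. Then it is not a
prime power, so $A$ is an elliptic curve and theorem \ref{count} applies. We read
off the signs $\eps(Q)$ from theorem \ref{count}(1) and lemma \ref{exist}.

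\smallskip
{\em The case $N=M$.} By (G1) and theorem \ref{count}(2), $N$ has exactly two
prime factors, and the Sylow $2$-subgroup $S$ of $G(N)$ is $\ZZ/2\ZZ$ if
$N\equiv3\pmod4$ and $(\ZZ/2\ZZ)^2$ if $N\equiv1\pmod4$. So no class of order $2$
is a square. Write $N=pq$ with $\eps(p)=-1$ and $\eps(q)=1$. Then
\begin{equation}
\label{symbols}
\leg{-p}q=1,\qquad\leg{-q}p=-1.
\end{equation}
The class $F=[p,0,q]$ has order $2$, with $\chi_p(F)=\leg qp$ and
$\chi_q(F)=\leg pq$. If $q\equiv1\pmod4$, both symbols equal $1$ and $F$ is a
square. Hence $q\equiv3\pmod4$.

Theorem \ref{count}(3) and lemma \ref{classno}(1) exclude $p\equiv1\pmod8$.
Suppose that $p\equiv7\pmod8$. Then $N\equiv1\pmod4$, and $S$ is generated by $F$
and $[2,2,(N+1)/2]$. As $\leg qp=\leg2p=1$, the character $\chi_p$ is trivial on
$S$. A nontrivial element of $S\cap\ker\chi_q$ is then a square, which is
impossible. Hence $p\equiv\pm3\pmod8$.

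\smallskip
{\em The case $N=2M$.} Here $\eps(M)=\eps(N)=-1$, so $\eps(2)=1$. Since
$8\nmid h(N)$, (G1) shows that $M$ has at most two prime factors. Suppose that
$M=pq$. The equality $\eps(p)=\eps(2p)$ says that $\leg{-p}q=\leg{-2p}q$, so
$\leg2q=1$. In the same way $\leg2p=1$. Then $8\mid h(N)$ by lemma
\ref{classno}(1), a contradiction. Thus $M=p$. As $w_2$ has no fixed point,
neither $-1$ nor $-2$ is a square modulo $p$, so $p\equiv7\pmod8$. By lemma
\ref{classno}(2), $p\equiv7\pmod{16}$.

\smallskip
{\em The case $N=4M$.} Since $w_4$ fixes a cusp, $\eps(4)=-1$ and $\eps(M)=1$. So
$-M$ is not a square modulo $4$, that is, $M\equiv1\pmod4$. By (G3) we have
$4\nmid h(M)$. Now (G1) gives $M=p$, and lemma \ref{classno}(1) gives
$p\equiv5\pmod8$.

\smallskip
{\em The case $N=8M$.} By (G3) we have $4\nmid h(2M)$. Again (G1) gives $M=p$, and
lemma \ref{classno}(1) gives $p\equiv\pm3\pmod8$. If $p\equiv5\pmod8$, then $-8$
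is not a square modulo $p$ and $-p$ is not a square modulo $8$. This would give
$\eps(N)=\eps(8)\eps(p)=1$. Hence $p\equiv3\pmod8$.

\smallskip
Together with theorems \ref{dimone} and \ref{twist}, these four cases prove the
main theorem. It contains theorems 2.12 and 2.15 and corollary 2.13 of
\cite{Yaz}.

\begin{thm}
\label{main}
Let $A$ be the optimal quotient of $J_0(N)$ attached to a newform $f$ of level
$N$, and suppose that its congruence number is odd. Then $N$ has at most two prime
factors, and one of the following holds.
\begin{enumerate}
\item $N$ is prime.
\item $N=pq$, with $p\equiv\pm3\pmod8$ and $q\equiv3\pmod4$.
\item $N=2p$, with $p\equiv7\pmod{16}$.
\item $N=4p$, with $p\equiv5\pmod8$.
\item $N=8p$, with $p\equiv3\pmod8$.
\item $f$ has complex multiplication or a nontrivial inner twist, and $N$ is
$2^s$, $p^s$, $4p^s$ or $8p^s$ with $s\geq2$.
\end{enumerate}
Moreover, unless $N$ is a prime power, $A$ is an elliptic curve with a rational
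point of order $2$.
\end{thm}

\section{Elliptic Curves with Odd Modular Degree}
\label{sec:ell}
Let $E=A$ be an optimal elliptic curve with odd modular degree. (If any curve in
an isogeny class has odd modular degree, then so does the optimal one.) The sign
of its functional equation is $-\eps(N)=1$. We now draw two more consequences from
the action of the Galois group on $Z_N$.

\subsection{The Rank}
The following parity argument is in the spirit of those of Heegner and Birch (see
\cite{Birch}). It replaces the separate arguments given in \cite{Yaz} for the
various types of level.

\begin{thm}
\label{rank}
Suppose that $N$ is not a prime congruent to $3$ modulo $4$, or that some curve
isogenous to $E$ over $\QQ$ has a nontrivial rational torsion point. Then
$L(E,1)\neq0$, and $E(\QQ)$ is finite.
\end{thm}
\begin{proof}
The second assertion follows from the first by Kolyvagin's theorem \cite{Kol}.
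Suppose that $L(E,1)=0$. Up to sign, $c_N=\pi(0)$ is the class of $L(E,1)$ modulo
the period lattice of $f$. So $c_N=0$, and $0\in Z_N$. By lemma \ref{fibres}, the
fixed points of $w_N$ above $0$ form a Galois stable set of odd size. By lemma
\ref{orbits}, $h(N)$ is odd. Now (G1) shows that $N=p^s\equiv3\pmod4$, so $s$ is
odd.

The exponent of $p$ in the conductor of an elliptic curve is at most $5$ for $p=3$
and at most $2$ for $p>3$. Hence $s>1$ forces $N=27$ or $243$. If $s=1$, the
torsion hypothesis applies. A curve of prime conductor with a nontrivial rational
torsion point has conductor $11$, $17$, $19$, $37$ or $u^2+64$ (see \cite{MO}), so
$N=11$ or $19$. By the tables in \cite{Cre}, the only isogeny class at these four
levels with $L(E,1)=0$ is $243A$. Its sign is $-1$, a contradiction.
\end{proof}

Kazalicki and Kohen \cite{KK} proved that curves of prime conductor and odd
modular degree have rank $0$. This accounts for the rank in the one case that
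theorem \ref{rank} leaves out.

\subsection{Levels $N=pq$ and $N=8p$}
At these levels the curve can be written down.

\begin{thm}
\label{family}
Let $N=pq$ or $8p$. Then $E[2]\subset E(\QQ)$. If $N\neq15,21,24$, then $N=pq$ with
$p\equiv q\equiv3\pmod8$. In that case, after interchanging $p$ and $q$ if
necessary, $p^r-q^s=16$ for some odd $r$ and $s$, and $E$ is the
curve\footnote{The equation in the arXiv version of \cite{Yaz} is the twist of
this one by $-1$.}
\[ y^2+xy=x^3-\frac{p^r+17}4x^2+p^rx. \]
\end{thm}
\begin{proof}
By (G1) and theorem \ref{count}(2), $G(N)=S\times G'$, where $S$ is a nontrivial
elementary $2$-group and $G'$ has odd order. The fixed points of $w_N$ are defined
over the ring class field of $\ZZ[\sqrt{-N}]$. Its Galois group over $\QQ$ is
generated by $G(N)$ and complex conjugation, which acts on $G(N)$ by inversion
(lemma 9.3 of \cite{Cox}). Each orbit $O$ of fixed points contains a real point,
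and $G(N)$ acts transitively on it with stabilizers of odd order. By section
\ref{sec:count}, $k_O$ is odd. So the stabilizer in $G(N)$ of a point of $Z_N$ has
odd order and index at most $4$, and must be $G'$. Complex conjugation commutes
with $S$ and fixes a point in each $S$-orbit, so it acts trivially on $Z_N$. Thus
every Galois element acts on $Z_N$ trivially or as a double transposition, that
is, as a translation by a point of $E[2]$. It therefore fixes the differences of
points of $Z_N$, and $E[2]\subset E(\QQ)$.

It follows that $E$ is a quadratic twist of $y^2=x(x-a)(x+b)$, with $a$ and $b$
positive and coprime. Putting $c=a+b$, we have $j(E)=2^8(c^2-ab)^3/(abc)^2$, where
$c^2-ab$ is prime to $abc$. So $abc$ and $N$ have the same odd prime factors. If
$N=8p$, this means that $p^s=2^k\pm1$ for some $s,k\geq1$. Recall that
$p\equiv3\pmod8$. With the plus sign, $p-1$ is a power of $2$, so $p=3$. With the
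minus sign $k\le2$, and again $p=3$.

Let $N=pq$, with the primes labelled as in section \ref{sec:primes}. Having a
rational point of order $2$, the curve $E$ is ordinary at $2$. So $j(E)$ is a
$2$-adic unit, and $a,b,c$ are $16t,u,v$ in some order, with $t,u,v$ odd, $u>v$
and $u\pm v=16t$.

Suppose that $t>1$. Then $v=1$, and $t$ and $u$ are prime powers. If $u$ is a
square, then $(\sqrt u-1)(\sqrt u+1)=16t$ and one factor is $2$ or $8$. This gives
$u=49$ or $81$, and $N=21$ or $15$. Otherwise $u$ is an odd power of a prime
congruent to $\pm1$ modulo $8$. That prime must be $q$, so $u=16t-1\equiv-1\pmod p$,
contrary to \eqref{symbols}.

Suppose that $t=1$. If $u+v=16$, then $N$ is $15$, $21$, $39$ or $55$, and the last
two violate \eqref{symbols}. If $u-v=16$, then $u$ and $v$ are powers of the two
primes, and they are congruent modulo $8$. Neither prime is $1$ modulo $8$. So
either $u$ and $v$ are both squares, and $N=15$, or both exponents are odd and
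$p\equiv q\equiv3\pmod8$. In the latter case rename the primes so that $u=p^r$ and
$v=q^s$. The displayed curve has $2$-torsion points at $x=0$, $4$ and $p^r/4$, so
it is a quadratic twist of $E$. It is semistable, because its discriminant
$p^{2r}q^{2s}$ is prime to $c_4=p^{2r}-16q^s$. Two semistable curves over $\QQ$
that are quadratic twists of each other are isomorphic, since every nontrivial
quadratic character ramifies at some prime.
\end{proof}

\begin{remark}
Theorem 3.8 of \cite{Yaz} also describes the curves of level $p$, $2p$ and $4p$,
and those with complex multiplication. These entries are obtained there by
combining the main theorem with the classifications in \cite{CE}, \cite{Ivo},
\cite{MO} and \cite{SW}, and with tables of elliptic curves. That step applies
unchanged to theorem \ref{main}, and we do not repeat it.
\end{remark}

\end{document}
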